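# Potential density and the Hilbert property over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth projective separably rationally connected variety over a global function field acquires a Zariski dense, non-thin set of rational points over a finitely generated extension. The transcendence degree required depends only on the dimension.

## 1. Introduction

Let $X$ be a variety over a finitely generated field $F$. Rational points on $X$ are *potentially dense* if they become Zariski dense over a finite extension of $F$. The *Hilbert property* asks for more: the rational points should not all lie in a proper closed subset or lift to one of finitely many nontrivial covers. Rationally connected varieties are expected to have both properties after a finite extension [HaT], [CZ]. In positive characteristic one assumes that $X$ is *separably* rationally connected.

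The main evidence comes from function fields with algebraically closed constants.

**Theorem 1** ([GHS], [dJS], [HT06]). *Let $X$ be a smooth projective separably rationally connected variety over the function field of a curve over an algebraically closed field. Then $X$ has a rational point. In characteristic zero, $X$ satisfies weak approximation at the places of good reduction.*

Hassett and Tschinkel conjectured weak approximation at all places. A proof by Starr and Tian, valid in every characteristic, is reported in [XX]. Analytic approximation theorems appear in [DGX] and [W].

These arguments construct positive-dimensional families of sections and then choose a member. Over a finitely generated field, such a family may have very few rational members. We overcome this difficulty in characteristic $p$, provided the field has enough independent variables.

**Theorem 2.** *Let $F$ be a finitely generated field of transcendence degree $r$ over $\mathbb F_p$. Let $X$ be a smooth projective separably rationally connected variety of dimension $d\ge1$ over $F$. Assume that $X$ is defined over a subfield of transcendence degree at most one.*

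1. *If $r\ge d+1$, then rational points on $X$ are potentially dense.*
2. *If $r\ge 2d+2$, then $X$ has the Hilbert property over a finite extension of $F$.*

There is no restriction on $p$, and $X$ need not be Fano or unirational. The points can be made to approximate a given point and to be integral with respect to a given subset of codimension two (Theorem 12). This treats the puncturing problem of [HT01] in the present setting.

Related results over global fields include the following:

- potential density for smooth quartic threefolds over number fields [HaT];
- asymptotic formulas over $\mathbb F_q(t)$ for smooth hypersurfaces in a number of variables quadratic in the degree, under conditions on the constant field [HL];
- the cohomological local-global principle for zero-cycles on separably rationally connected varieties over global function fields that admit a regular projective model [TX].

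Theorem 2 falls short of the full conjectures. It does not give potential density over the global function field itself, nor weak approximation over a finitely generated field. It says nothing about characteristic zero.

The proof combines two ideas. The first is that powers of Frobenius give infinitely many points on a variety defined over a finite field. This is classical for curves [Sa], and the density statement we need is an elementary case of Hrushovski's theorem [Hr]. Our $X$ need not be defined over a finite field, but its spaces of sections are. The second idea is Kollár's use of families of curves whose evaluation maps have irreducible fibers [K03], [K15]. We construct one family of sections that detects all covers of $X$, including inseparable ones.

## 2. Basic properties of thin sets

### 2.1. Definition

Let $X$ be a smooth geometrically integral variety over a field $L$ of characteristic $p$. A subset of $X(L)$ is *thin* if it is contained in a finite union of sets $Z(L)$ and $\rho(Y(L))$. Here $Z\subsetneq X$ is closed, $Y$ is integral, and $\rho:Y\to X$ is dominant and generically finite of degree at least two. We allow $\rho$ to be inseparable. The variety $X$ has the *Hilbert property* if $X(L)$ is not thin.

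A nontrivial finite extension of $L(X)$ contains either a nontrivial separable extension or a purely inseparable extension of degree $p$. Hence every thin set lies in a finite union of sets of the following three types:

- **(I)** $Z(L)$, where $Z\subsetneq X$ is closed;
- **(II)** the image of $Y(L)$, where $Y\to U$ is a connected finite étale cover of degree at least two of a dense open $U\subset X$;
- **(III)** $\{x\in U(L):\varphi(x)\in L^p\}$, where $\varphi$ is regular on a dense open $U\subset X$ and is not a $p$th power in $L(X)$.

Conversely, each of these sets is thin. The next lemma is well known (cf. [Se], §3.2). We include a proof because of type (III).

**Lemma 3.** *Let $L'/L$ be finite and separable. If $\Theta\subset X(L')$ is thin, then $\Theta\cap X(L)$ is thin in $X(L)$.*

*Proof.* The assertion is clear for type (I).

For type (II), let $G$ be the group of a Galois closure of $L'(Y)/L(X)$. After shrinking, we have a connected étale $G$-cover of an open $U\subset X$ that factors as
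$$\widetilde U\to Y\to U_{L'}\to U.$$
Suppose $x\in U(L)$ lifts to no $(\widetilde U/H)(L)$ with $H\ne G$. This excludes only a thin set. Then $\widetilde U_x$ is connected, and so is $Y_x$. Since $Y_x$ has degree at least two over $L'$, the point $x$ does not lift to $Y(L')$.

For type (III), choose a basis $e_j$ of $L'/L$. By separability the $e_j^p$ also form a basis, so $\varphi=\sum e_j^p\varphi_j$ with $\varphi_j\in L(X)$. Some $\varphi_j$ is not a $p$th power. Let $x\in X(L)$ be a point where all the $\varphi_j$ are regular. If $\varphi(x)=(\sum c_je_j)^p$ with $c_j\in L$, then $\varphi_j(x)=c_j^p$ for every $j$. ∎

### 2.2. Frobenius points

Let $S$ be a geometrically integral affine variety over $\mathbb F_q$, and let $k$ be a field containing $\mathbb F_q(S)$. For $a\ge0$, define $u_a\in S(k)$ by
$$\mathcal O(S)\to k,\qquad h\mapsto h^{q^a}.$$

**Lemma 4.** *For any field $\Omega\supset k$, a proper closed subset of $S_\Omega$ contains $u_a$ for only finitely many $a$.*

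*Proof.* Choose a transcendence basis $y_1,\dots,y_m\in\mathcal O(S)$. It defines a morphism $S\to\mathbb A^m$, under which a proper closed subset of $S_\Omega$ maps into a hypersurface.

Suppose this hypersurface contains $(y_1^{q^a},\dots,y_m^{q^a})$ for infinitely many $a$. These points are rational over $\mathbb F_q(y)$, so by linear algebra they lie on a hypersurface defined over $\mathbb F_q(y)$. Clearing denominators gives a nonzero $P\in\mathbb F_q[y,v]$ with $P(y,y^{q^a})=0$ for infinitely many $a$.

Once $q^a>\deg P$, distinct monomials $y^\alpha v^\beta$ of $P$ give distinct monomials $y^{\alpha+q^a\beta}$. This is a contradiction. ∎

**Example 5.** Let $C$ be a smooth projective curve of genus at least two over $\mathbb F_q$. Lemma 4 shows that $C$ has dense points over $\mathbb F_q(C)$. Over any finitely generated field, however, all but finitely many of its points lift through Frobenius, by the de Franchis theorem. So Frobenius points alone do not give the Hilbert property.

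## 3. Separably rationally connected varieties

### 3.1. Terminology and known results

Let $Y$ be a smooth projective variety over an algebraically closed field. A morphism $f:\mathbb P^1\to Y$ is *very free* if $f^*T_Y$ is ample. The variety $Y$ is *separably rationally connected* if it admits a very free morphism. Over a general field, this is required of the base change to an algebraic closure.

We use the following facts, which hold in every characteristic.

1. Separable rational connectedness is an open condition in smooth projective families ([K96], IV.3.11).
2. Let $Y$ be separably rationally connected of positive dimension, and let $y$ be a closed point. The scheme of very free morphisms with $f(0)=y$ has an irreducible component $W$ for which
$$W\to Y,\qquad f\mapsto f(\infty)$$
is smooth and surjective, with geometrically integral generic fiber. This is essentially due to Kollár [K03]. The form stated here is [TX], Proposition 3.2.

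### 3.2. Models

For the rest of this section and throughout Section 4, we work over $k_0=\overline{\mathbb F}_p$. Let $B$ be a smooth projective connected curve of genus $g$. Let $\pi:\mathcal X\to B$ be a projective model of a smooth separably rationally connected variety $X$ of dimension $d\ge1$. Write $\mathcal U\subset\mathcal X$ for the smooth locus of $\pi$, and set $\mathcal T=T_{\mathcal U/B}$.

Fix a section $\sigma_0$, which exists by Theorem 1. Fix also an effective divisor $D$ on $B$ whose support contains the points with singular fiber. By Néron's smoothening process ([BLR], §3.1), after blowups over $D$ we may assume that $\sigma_0(B)\subset\mathcal U$.

Let $B^\circ\subset B\setminus D$ be a dense open set over which the fibers are separably rationally connected.

### 3.3. Detecting families

**Definition 6.** A family of sections $e:S\times B\to\mathcal U$, with $S$ a smooth irreducible variety, is *detecting* if the following two conditions hold.

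- **(a)** The two-point evaluation map
$$e_2:S\times B\times B\to\mathcal U\times\mathcal U,\qquad (s,b_1,b_2)\mapsto(s(b_1),s(b_2))$$
is dominant, with geometrically irreducible generic fiber.
- **(b)** The tangent lines to the sections are dense in the variety of all tangent lines to $\mathcal U$.

Condition (a) will rule out separable covers, and condition (b) inseparable ones. It is essential that one family $S$ works for all covers, because the field over which we find points is built from $S$.

## 4. Deformation theory

### 4.1. Combs

Let $\mathcal C\to A$ be a flat projective family of nodal curves over a smooth variety, equipped with a morphism $\mathcal C\to B$. Let $\Sigma$ be a relative effective Cartier divisor in the smooth locus of the family. We consider $B$-morphisms $f:\mathcal C_a\to\mathcal U$ and use two standard facts ([K96], I.2.17 and II.1.7).

- If $H^1(f^*\mathcal T(-\Sigma))=0$, then restriction to $\Sigma$ is a smooth morphism of relative Hom schemes at $f$.
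- Suppose the restriction to $\Sigma$ is prescribed. Then every component of the resulting scheme through $f$ has dimension at least $\dim A+\chi(f^*\mathcal T(-\Sigma))$. Its fiber over $A$ has tangent space $H^0(f^*\mathcal T(-\Sigma))$ at $f$.

Our curves will be combs $C=B\cup E_1\cup\dots\cup E_\ell$, with handle $B$ and disjoint teeth $E_i\simeq\mathbb P^1$. For a vector bundle $\mathcal E$ on $C$ there is an exact sequence
$$0\to\bigoplus_i\mathcal E|_{E_i}(-1)\to\mathcal E\to\mathcal E|_B\to0.$$
Consequently,
$$H^1(C,\mathcal E)=H^1(B,\mathcal E|_B)\quad\text{if every }\mathcal E|_{E_i}\text{ is globally generated.}\tag{4.1}$$

The following lemma is the comb smoothing argument of [KMM].

**Lemma 7.** *For every $m\ge0$ there is a section $\sigma:B\to\mathcal U$ with $\sigma|_D=\sigma_0|_D$ such that $H^1(B,\sigma^*\mathcal T\otimes M)=0$ for all line bundles $M$ of degree at least $-m$.*

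*Proof.* Put $h=h^1(\sigma_0^*\mathcal T(-D))$. Choose a line bundle $M_0$ of degree $c\ge0$ with $H^1(\sigma_0^*\mathcal T\otimes M_0)=0$. Let $\ell=h+c+m+g$, and choose distinct points $b_1,\dots,b_\ell\in B^\circ$.

Let $\varepsilon_i$ be the coordinates on $\mathbb A^\ell$. Blow up $\mathbb A^\ell\times B$ along the disjoint subvarieties $\{\varepsilon_i=0\}\times\{b_i\}$. This gives a family of combs $\mathcal C\to\mathbb A^\ell$, with a tooth over $b_i$ exactly when $\varepsilon_i=0$. The proper transform $z_i$ of $\mathbb A^\ell\times\{b_i\}$ is a section in the smooth locus. It lies on the $i$th tooth whenever that tooth is present.

Define $f_0:\mathcal C_0\to\mathcal U$ by $\sigma_0$ on the handle and by very free curves in the fibers $\mathcal X_{b_i}$ on the teeth. By (4.1), $h^1(f_0^*\mathcal T(-D))=h$.

Take an irreducible component through $f_0$ of the scheme of $B$-morphisms agreeing with $\sigma_0$ on $D$. By the dimension estimates above, its image in $\mathbb A^\ell$ has dimension at least $\ell-h$. Let $I$ be the set of indices for which $\varepsilon_i$ does not vanish identically on this component. Then $|I|\ge\ell-h$.

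Again by (4.1),
$$H^1\Big(f_0^*\mathcal T\otimes M_0\big(-\textstyle\sum_{i\in I}z_i\big)\Big)=0.$$
The same vanishing holds for a general member $f$ of the component, and hence for the restriction $\sigma$ of $f$ to the handle. Thus $H^1(\sigma^*\mathcal T\otimes M_1)=0$, where
$$M_1=M_0\big(-\textstyle\sum_{i\in I}b_i\big),\qquad \deg M_1\le-m-g.$$
If $\deg M\ge-m$, Riemann–Roch gives an injection $M_1\to M$. The required vanishing follows. ∎

### 4.2. Irreducibility of the two-point fibers

**Proposition 8.** *There is a smooth irreducible quasi-projective variety $T$, open in the scheme of sections of $\mathcal U$ that agree with $\sigma_0$ on $D$, such that:*

1. *$H^1(s^*\mathcal T(-D-D'))=0$ for all $s\in T$ and all effective divisors $D'$ of degree at most three;*
2. *the family $T$ is detecting.*

*Proof.* Take $\sigma$ from Lemma 7 with $m=\deg D+g+3$, and fix a line bundle $M$ of degree $-m$. Let $\mathrm{Sec}$ be the scheme of sections $s$ of $\mathcal U$ satisfying
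$$s|_D=\sigma_0|_D,\qquad H^1(s^*\mathcal T\otimes M)=0.$$
By Riemann–Roch, these sections satisfy (1). In particular $\mathrm{Sec}$ is smooth. For $b\notin D$, restriction of sections to the divisor $2b$ is a smooth morphism, so every component of $\mathrm{Sec}$ satisfies condition (b) of Definition 6. It remains to find a component satisfying (a).

*A family with two teeth.* Let $A_0\subset B^\circ\times B^\circ$ be the complement of the diagonal. Set $A=A_0\times\mathbb A^1$, with coordinates $(b_1,b_2,\varepsilon)$. Let $\mathcal C$ be the blowup of $A\times B$ along the two disjoint subvarieties $\{\varepsilon=0,\ b=b_i\}$. Its fibers over $A$ are copies of $B$ when $\varepsilon\ne0$, and combs with two teeth when $\varepsilon=0$. Let $z_i$ be the proper transform of $\{b=b_i\}$.

Let $H\to A$ parametrize the $B$-morphisms $f:\mathcal C_a\to\mathcal U$ that agree with $\sigma_0$ on $D$ and satisfy
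$$H^1(f^*\mathcal T(-D-z_1-z_2))=0,\qquad H^1(f^*\mathcal T\otimes M)=0.$$
The first vanishing shows that
$$H\to\mathcal U\times\mathcal U\times\mathbb A^1,\qquad f\mapsto(f(z_1),f(z_2),\varepsilon)\tag{4.2}$$
is smooth. By (4.1), $H$ contains every comb with handle $\sigma$ and two very free teeth.

*Choice of a component.* Apply fact (2) of Section 3.1 to the geometric generic fiber of $\pi$, at the point given by $\sigma$. The resulting family is defined over a finite extension $k_0(B')$ of $k_0(B)$. Spreading out gives an irreducible $k_0$-variety $\mathcal W$ parametrizing very free curves in fibers of $\pi$ that send $0$ into $\sigma(B)$. Evaluation at $\infty$ makes $k_0(\mathcal W)$ a regular extension of $k_0(B')(X)$.

Over a dense open $V\subset\mathcal W\times\mathcal W$, we can identify each tooth, with its node and marked point, with $(\mathbb P^1,0,\infty)$. Attaching the two curves to $\sigma$ then gives a morphism $V\to H$. Its image lies in one connected component $H_1$, which is smooth and irreducible.

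Since (4.2) is smooth, the locus $\varepsilon\ne0$ is dense in $H_1$. This locus is open in $T\times A_0\times\mathbb G_m$ for some component $T$ of $\mathrm{Sec}$.

*Verification of (a).* Put
$$E=k_0(B\times B),\qquad E'=k_0(B'\times B'),\qquad R=k_0(\mathcal U\times\mathcal U).$$
The extension $R/E$ is regular because $X$ is geometrically integral. By construction, $k_0(V)$ is a regular extension of $RE'$.

Let $R_1$ be the separable algebraic closure of $R$ in $k_0(H_1)$. The generic fiber of $H_1\to\mathcal U\times\mathcal U$ is normal, so the elements of $R_1$ are regular functions on it. As $V$ dominates $\mathcal U\times\mathcal U$, pulling them back gives an $R$-embedding $R_1\hookrightarrow k_0(V)$. Its image lies in $RE'$.

Since $R/E$ is regular, Galois theory gives $R_1=RE_1$ for a finite separable extension $E_1/E$. But $E$ is algebraically closed in
$$k_0(H_1)=k_0(T\times B\times B\times\mathbb G_m).$$
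Therefore $E_1=E$ and $R_1=R$. In particular $R$ is separably closed in $k_0(T\times B\times B)$, which is condition (a). ∎

### 4.3. Reducing the dimension

**Proposition 9.** *Let $Z\subset X$ be closed of codimension at least two, with closure $\mathcal Z\subset\mathcal X$. There are smooth irreducible affine subvarieties $S,S'\subset T$ such that:*

1. *$\dim S=2d+1$ and $S$ is detecting;*
2. *$\dim S'=d$ and $S'\times B\to\mathcal U$ is dominant;*
3. *the sections in $S$ and $S'$ avoid $\mathcal Z$ over $B\setminus D$.*

*Proof.* By Proposition 8(1), we have $\dim T\ge3d\ge2d+1$, and the evaluation map $T\times(B\setminus D)\to\mathcal U$ is smooth. The preimage of $\mathcal Z$ has codimension at least two, so it does not dominate $T$. After shrinking $T$, we may assume that it is affine and that all its sections satisfy (3). Embed $T$ in an affine space.

A point of $\mathcal U$ determines its image in $B$. Hence the geometric generic fiber of $e_2$ is a subvariety of $T$, over an extension field. It is irreducible of codimension $2d$. Likewise, the geometric generic fiber of the tangent line map is a subvariety of codimension $2d$.

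Let $\Lambda$ be a general linear space of codimension $\dim T-2d-1$. By Bertini's theorem ([J], Théorème 6.3):

- $T\cap\Lambda$ is smooth and irreducible;
- $\Lambda$ meets the first fiber in an irreducible curve;
- $\Lambda$ meets the second fiber.

We can choose $\Lambda$ over $k_0$, since the $k_0$-points of the parameter space remain dense after any field extension. Then $S=T\cap\Lambda$ satisfies (1).

The geometric generic fiber of $T\times B\to\mathcal U$ has codimension $d$ in $T$. A general linear section $S'$ of dimension $d$ is smooth and irreducible and meets this fiber, which gives (2). ∎

## 5. Proof of the main theorem

### 5.1. Detecting thin sets

Suppose now that $B$, $\mathcal X$ and a detecting family $S$ are defined over $\mathbb F_q$. For any field $k\supset\mathbb F_q$, a point $s\in S(k)$ gives a point $x_s\in X(L)$, where $L=k(B)$. Let $\Omega$ be an algebraic closure of $k$.

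**Lemma 10.** *Let $\mathcal V\subset\mathcal U_\Omega$ be a dense open set, and let $\mathcal Y\to\mathcal V$ be a connected finite étale cover of degree $\delta\ge2$. Then a general section in $S(\Omega)$ does not lift to $\mathcal Y$ over the generic point of $B_\Omega$.*

*Proof.* Pull the cover back to an open subset of $(S\times B)_\Omega$, and regard it as a family of covers of curves over $S_\Omega$. A lift corresponds to a component of degree one. The components of the geometric generic fiber spread out to the components of the general fiber, with the same degrees. So it suffices to show that the geometric generic section does not lift.

Suppose it does. It has at most $\delta$ lifts. They are defined over the separable closure of $\Omega(S)$ and are permuted by the Galois group. One of them is therefore defined over an extension $N/\Omega(S)$ of degree at most $\delta$.

Evaluate this lift at two independent generic points of $B$. We obtain an $N(B\times B)$-point of the pullback of
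$$\mathcal Y\times\mathcal Y\to\mathcal V\times\mathcal V$$
to $\operatorname{Spec}\Omega(S\times B\times B)$.

The variety $\mathcal Y\times\mathcal Y$ is irreducible. By condition (a), its pullback is the spectrum of a field of degree $\delta^2$ over $\Omega(S\times B\times B)$. Hence
$$\delta^2\le[N(B\times B):\Omega(S\times B\times B)]\le\delta,$$
a contradiction. ∎

**Proposition 11.** *If $\Theta\subset X(L)$ is thin, then $\{s\in S(k):x_s\in\Theta\}$ lies in a proper closed subset of $S_\Omega$.*

*Proof.* We treat the three types of Section 2.1.

*Type (I).* The sections contained in a proper closed subset of $\mathcal X_k$ form a closed subset of $S_k$. It is proper because $S\times B\to\mathcal U$ is dominant.

*Type (II).* Spread $Y\to U$ out to a connected finite étale cover $\mathcal Y\to\mathcal V$ of a dense open subset of $\mathcal U_k$. We may assume $Y(L)\neq\emptyset$. The field of constants of $\mathcal Y$ then embeds in $k(B)$, so it equals $k$. Thus $\mathcal Y_\Omega$ is connected, and Lemma 10 applies.

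*Type (III).* Regard $\varphi$ as an element of $k(\mathcal U)$, and let $d\varphi$ be its differential relative to $k$.

Suppose first that $d\varphi\ne0$. By condition (b), $s^*d\varphi\ne0$ for a general section $s$. So $\varphi(x_s)$ has nonzero differential and is not a $p$th power.

Suppose instead that $d\varphi=0$. Then $\varphi\in k\cdot k(\mathcal U)^p$, and we can write
$$\varphi=\psi_0^p+c_1\psi_1^p+\dots+c_n\psi_n^p,\qquad\psi_j\in k(\mathcal U),$$
where $1,c_1,\dots,c_n\in k$ are linearly independent over $k^p$. Since $\varphi$ is not a $p$th power, we may assume $\psi_1\ne0$.

The extension $L/k$ is separable, so $1,c_1,\dots,c_n$ remain independent over $L^p$. Wherever the $\psi_j$ are regular, $\varphi(x)\in L^p$ therefore forces $\psi_1(x)=0$. This reduces us to type (I). ∎

### 5.2. Construction of the points

**Theorem 12.** *Let $K=\mathbb F_q(B)$ be a global function field, and let $X$ be a smooth projective separably rationally connected $K$-variety of dimension $d\ge1$. Fix:*

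- *a projective model $\mathcal X\to B$ and a point $x\in X(K)$;*
- *an effective divisor $D$ on $B$ whose support contains the points with singular fiber;*
- *a closed subset $Z\subset X$ of codimension at least two.*

*After a finite extension of $\mathbb F_q$, there are a smooth geometrically integral affine variety $S$ of dimension $2d+1$ and $B$-morphisms*
$$x_a:S\times B\to\mathcal X,\qquad a\ge0,$$
*with the following properties:*

1. *each $x_a$ agrees with $x$ on $S\times D$;*
2. *each $x_a$ avoids the closure of $Z$ over $S\times(B\setminus D)$;*
3. *for every field $k\supset\mathbb F_q(S)$, a thin subset of $X(k(B))$ contains $x_a$ for only finitely many $a$.*

*Proof.* Over $\overline{\mathbb F}_q$, apply Proposition 9 with $\sigma_0$ the section defined by $x$. The blowups of Section 3.2 and the family $S$ are defined over a finite extension of $\mathbb F_q$, which we rename $\mathbb F_q$.

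Let $e:S\times B\to\mathcal X$ be the evaluation map, and let $\mathrm{Fr}$ be the $q$-power Frobenius of $S$. Set
$$x_a=e\circ(\mathrm{Fr}^a\times\mathrm{id}_B).$$
Properties (1) and (2) hold for $e$, hence for every $x_a$.

As a point of $X(k(B))$, the morphism $x_a$ is the section parametrized by $u_a\in S(k)$. Property (3) now follows from Proposition 11 and Lemma 4. ∎

### 5.3. Proof of Theorem 2

Choose a subfield $K\subset F$ of transcendence degree one over which $X$ is defined, and replace it by its algebraic closure in $F$. Then $K$ is a global function field.

The extension $K^{1/p}/K$ has degree $p$ and is not contained in $F$, so it is linearly disjoint from $F$. Thus $F/K$ is separable. Choose a separating transcendence basis $y_1,\dots,y_{r-1}$.

By Theorem 1, $X$ has a point over a finite constant extension of $K$. Take the family $S'$ of Proposition 9 for part (1), and the family $S$ for part (2). Denote the chosen family by $P$. It is defined over some finite field $\mathbb F_q$ containing the constants of $K$, and by hypothesis $\dim P\le r-1$. Put
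$$k=\mathbb F_q\big(P\times\mathbb A^{r-1-\dim P}\big),\qquad L=k(B).$$

A separating transcendence basis of $k/\mathbb F_q$ presents $L$ as a finite separable extension of $K(y_1,\dots,y_{r-1})$. Let $F'$ be a compositum of $F$ and $L$ over this field. Then $F'/F$ is finite, and $F'/L$ is finite and separable.

For part (1), the argument for type (I) in Proposition 11 uses only that $P\times B\to\mathcal U$ is dominant. Together with Lemma 4, it shows that the sections $u_a\in P(k)$ give a Zariski dense subset of $X_L$. Hence $X(F')$ is dense.

For part (2), Theorem 12 shows that $X(L)$ is not thin. By Lemma 3, neither is $X(F')$. ∎
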